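\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumerate}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\makeatletter\let\c@equation=\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Lyn}{\mathrm{Lyn}}
\newcommand{\Ust}{U^{\mathrm{st}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
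\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{Ultra-commutative Moore spectra for $\lambda$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the $G_\infty$-structure on a global Moore spectrum comes from an ultra-commutative ring spectrum. For the representation ring of a compact connected Lie group, this happens precisely when the group is a product of a torus with copies of $SU(2)$ and $SO(3)$. In contrast, the Moore spectra of free $\lambda$-rings always rigidify. As a consequence, every $\lambda$-ring is the ring of components of a left induced ultra-commutative ring spectrum.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article is concerned with the problem of rigidifying $G_\infty$-Moore spectra. We solve it for two basic families of $\lambda$-rings: the representation rings of compact connected Lie groups, and the free $\lambda$-rings.

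A $G_\infty$-ring spectrum, as introduced by Stahlhauer in \cite{St}, is the homotopy category version of an ultra-commutative ring spectrum in the sense of Schwede \cite{Sch}. On Moore spectra the notion is algebraic. By \cite[Section 3.1]{St}, for a countable torsion-free ring $B$, the $G_\infty$-structures on the global Moore spectrum $\Sph B$ correspond to power operations on $\A\otimes B$, where $\A$ is the Burnside ring functor. This leaves open which of these structures come from strictly commutative multiplications. The non-rigidifiable examples in \cite{St} are right induced from $H_\infty$-rings of Noel \cite{No} and Lawson \cite{La}, and they are not Moore spectra.

The corresponding question is already delicate without group actions. Carmeli, Nikolaus and Yuan \cite{CNY} show that an $E_\infty$-structure on $\Sph B$ equips each $p$-completion of $B$ with a Frobenius lift. They ask which rings with Frobenius lifts arise, in particular whether the free $\delta$-ring does. Szafarczyk \cite{Sz} uses these Frobenius lifts to prove that various rings and schemes do not lift to the sphere. This obstruction vanishes on every $\lambda$-ring. On the positive side, the standard examples are monoid rings, \'etale algebras and spherical Witt vectors, together with Antieau's lifts of perfect $\lambda$-rings \cite{An}.

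\paragraph{Results}
By a \emph{lift} of a $\lambda$-ring $B$ we mean a connective ultra-commutative ring spectrum, left induced from the trivial group, whose power operations on $\A\otimes B$ are those prescribed by the $\lambda$-structure (Definition \ref{def:lift}). We speak of a \emph{Moore lift} if it is a global Moore spectrum. For a compact connected Lie group $G$, the results of \cite{St} provide a $G_\infty$-Moore spectrum $\Sph R(G)$, and a Moore lift of $R(G)$ is a rigidification of it.

\begin{thm*}[Theorem \ref{thm:rep}]
Let $G$ be a compact connected Lie group. The $G_\infty$-ring spectrum $\Sph R(G)$ comes from an ultra-commutative ring spectrum if and only if $G$ is isomorphic to a product of a torus with copies of $SU(2)$ and $SO(3)$.
\end{thm*}

Thus power operations do not suffice for rigidification, even for the polynomial ring $R(SU(3))$ on two generators. The obstruction is a secondary invariant at the prime $2$, built from the operation $Q S^0\to Q(B\Sigma_{2+})$ studied by Segal \cite{Se}. We show that it is forced to have a pole along a reflection hyperplane of the maximal torus, and that the norm for the group $C_3$ forbids this pole.

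The same argument shows that the $\lambda$-ring of symmetric polynomials in $n$ variables has no Moore lift for $2\leq n<\infty$. For infinitely many variables the answer changes.

\begin{thm*}[Theorem \ref{thm:free}]
The ring $\Lambda$ of symmetric functions has a Moore lift. More generally, every free $\lambda$-ring has a Moore lift.
\end{thm*}

This answers the $\lambda$-ring analogue of the question of Carmeli, Nikolaus and Yuan, integrally and with norms for all compact Lie groups. We first lift the ring $\QSym$ of quasisymmetric functions, as the ring of functions on the James construction of the affine line. This parallels the identification $\QSym\cong H^*(\Omega\Sigma\mathbb CP^\infty)$ studied by Baker and Richter \cite{BR}. By a theorem of Hazewinkel \cite{Ha}, $\QSym$ is a free $\lambda$-ring on infinitely many generators. We use the Goodwillie tower of $\Omega\Sigma$ to realize the projection onto the first generator, and take its telescope. Splitting the James construction by idempotents is reminiscent of Selick and Wu \cite{SW}, and working with functors on commutative monoids follows To\"en and Vaqui\'e \cite{TV}.

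The lifts of free $\lambda$-rings admit enough morphisms to realize presentations.

\begin{thm*}[Theorem \ref{thm:all}]
Every $\lambda$-ring has a lift. If $B=\Z\otimes_{F'}F$ for a homomorphism $F'\to F$ of free $\lambda$-rings, then $B$ has a lift with integral homology $\Tor_*^{F'}(\Z,F)$.
\end{thm*}

So every $R(G)$ has a lift, but outside the list in the first theorem, every lift has higher homology.

\paragraph{Structure}
In Section 1, we define lifts and relate them to $G_\infty$-Moore spectra. In Section 2, we construct the secondary invariant and prove the classification for representation rings. In Section 3, which is independent of Section 2, we lift quasisymmetric functions, free $\lambda$-rings and finally all $\lambda$-rings.

\section{Lifts of \texorpdfstring{$\lambda$}{lambda}-rings}

In this section we fix conventions and describe the power operations that a $\lambda$-ring prescribes.

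We work in the $\infty$-category underlying the global model structure on ultra-commutative ring spectra \cite[Theorem 5.4.3]{Sch}. Limits and sequential colimits in it are formed on underlying global spectra, and pushouts are derived relative smash products. A global spectrum is \emph{left induced} if it lies in the localizing subcategory generated by the global sphere $\Sph$. If $R$ is connective and left induced, then $\underline\pi_0R\cong\A\otimes\pi_0^eR$ by \cite[Section 3.1]{St}. By the homology of $R$ we mean that of its underlying non-equivariant spectrum.

All $\lambda$-rings are special, and $\psi^n$ denotes the Adams operations. The ring $\Lambda$ of symmetric functions is the free $\lambda$-ring on one generator, and its elements act on every $\lambda$-ring. We write $\Lambda\{I\}$ for the free $\lambda$-ring on a set $I$. For a partition $\mu$ of $n$, let $m_\mu\in\Lambda$ be the monomial symmetric function and $\Sigma_\mu\leq\Sigma_n$ the Young subgroup. For a commutative monoid $N$, we give $\Z[N]$ the $\lambda$-structure with $\psi^n(x)=x^n$ for $x\in N$.

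\begin{definition}\label{def:lift}
A \emph{lift} of a $\lambda$-ring $B$ is a connective, left induced ultra-commutative ring spectrum $R$ with a ring isomorphism $\pi_0^eR\cong B$ under which
\begin{equation}\label{eq:power}
P^n(b)=\sum_{\mu\vdash n}[\Sigma_n/\Sigma_\mu]\otimes m_\mu(b)\ \in\ \A(\Sigma_n)\otimes B
\end{equation}
for all $b\in B$ and $n\geq1$. It is a \emph{Moore lift} if its integral homology is concentrated in degree $0$.
\end{definition}

\begin{lemma}\label{lem:lifts}
\begin{enumerate}[\itshape i)]
\item For a commutative monoid $N$, the suspension spectrum $\Sph[N]$ is a Moore lift of $\Z[N]$.
\item Let $R$ be a connective, left induced ultra-commutative ring spectrum. Suppose that morphisms $R\to\Sph[N_i]$ identify $\pi_0^eR$ with a $\lambda$-subring $B$ of $\prod_i\Z[N_i]$. Then $R$ is a lift of $B$.
\item A morphism between lifts induces a homomorphism of $\lambda$-rings.
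\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be a sum of elements of $N$, indexed by a finite set $S$. The $\Sigma_n$-set $S^n$ has one orbit $\Sigma_n/\Sigma_\mu$ for each monomial in $m_\mu(b)$, which gives \eqref{eq:power}. Summed over $n\geq 0$, both sides of \eqref{eq:power} are series with constant term $1$, and both take sums to transfer products. Hence the formula also holds for differences, proving \emph{i)}. Parts \emph{ii)} and \emph{iii)} follow because the classes $[\Sigma_n/\Sigma_\mu]$ are part of a basis of $\A(\Sigma_n)$.
\end{proof}

\begin{remark}\label{rem:Ginfty}
Let $G$ be a compact connected Lie group with character lattice $L$ and Weyl group $W$, so that $R(G)=\Z[L]^W$. Then $\A\otimes R(G)$ is the global power functor of $W$-invariants in $\underline\pi_0\Sph[L]$. By \cite[Section 3.1]{St}, it is realized by a $G_\infty$-Moore spectrum $\Sph R(G)$, which is unique up to isomorphism. Formula \eqref{eq:power} determines all power operations on $\A\otimes B$, since this Green functor is generated by $\A$ and $B$. Therefore the Moore lifts of $R(G)$ are exactly the ultra-commutative ring spectra with underlying $G_\infty$-ring $\Sph R(G)$.
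\end{remark}

The obstruction in the next section uses only one consequence of the norms for groups of odd order. It is an instance of the geometric norms, for which see \cite{BDL}.

\begin{lemma}\label{lem:psi3}
If $R$ is a lift of $B$, then the underlying $E_\infty$-ring of $R$ has an endomorphism that induces $\psi^3$ on $B$.
\end{lemma}
\begin{proof}
The geometric fixed points $(\Phi R)(V)=R(V\otimes\mathbb R[C_3])^{C_3}$ form a commutative orthogonal ring spectrum, which receives two ring morphisms from $R$. The first is inflation, induced by the diagonal embedding $V\to V\otimes\mathbb R[C_3]$. It is a non-equivariant stable equivalence for the sphere, and hence for every left induced spectrum. The second is the cube $R(V)\to R(V)^{\wedge3}\to R(V\otimes\mathbb R[C_3])$. It sends $b$ to the class of $\res_{C_3}P^3(b)$ modulo transfers. The set $\Sigma_3/\Sigma_\mu$ has a $C_3$-fixed point only for $\mu=(3)$, so by \eqref{eq:power} this class is the inflation of $\psi^3(b)$.
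\end{proof}

\section{Representation rings and a secondary obstruction}

In Section \ref{sec:framings}, we attach a torsor of framings to each element of a $2$-complete $E_\infty$-Moore ring. In Section \ref{sec:obstruction}, we use framings to obstruct lifts of invariant rings. The remaining representation rings are lifted in Section \ref{sec:classification}.

\subsection{Framings}\label{sec:framings}

Let $\mathcal E$ be the $\infty$-category of connective $2$-complete $E_\infty$-rings whose mod $2$ homology is concentrated in degree $0$. The underlying spectrum of $X\in\mathcal E$ is the $2$-completion of a wedge of copies of $S^0$. We set
\[k=\pi_0X/2,\qquad \bar k=k/\{a^2: a\in k\}.\]
The quotient $\bar k$ is a module over the subring of squares.

For a finite $2$-group $V$, let $\Sph^V$ denote the genuine fixed points of the sphere. The natural map
\begin{equation}\label{eq:segal}
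(\Sph^V\wedge X)^\wedge_2\longrightarrow X^{BV}
\end{equation}
is an equivalence. For the completed sphere this is the Segal conjecture \cite{Ca}. It implies that each mod $2$ stable cohomotopy group of the finite skeleta of $BV$ forms a tower of finite groups with finite limit. Such a tower is pro-constant, and remains so after taking direct sums, which gives the general case. See \cite{Su} for a more general statement.

Now let $V$ be elementary abelian. The tom Dieck splitting reads $\Sph^V\simeq\bigvee_{H\leq V}\Sigma^\infty_+B(V/H)$. Hence $\pi_1^V(\Sph)$ is an $\F_2$-vector space, and
\[\pi_0X^{BV}=\A(V)\otimes\pi_0X,\qquad \pi_1X^{BV}=\pi_1^V(\Sph)\otimes k.\]
Projection to $H_1(BV)=V$ in the summand of the trivial subgroup defines a $k$-linear map
\[\kappa_V\colon\pi_1X^{BV}\longrightarrow V\otimes k.\]
It is natural for automorphisms of $V$. Transfers respect the splitting, so $\kappa_V\circ\tr_A^V=\kappa_A$ for a subgroup $A\leq V$. For $V=\Sigma_2$ we write $\kappa$ and regard it as $k$-valued.

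Every $E_\infty$-ring $Y$ has a natural power map $P\colon\Omega^\infty Y\to\Omega^\infty Y^{B\Sigma_2}$, with natural homotopies
\begin{equation}\label{eq:P}
P(yz)\simeq P(y)P(z),\qquad P(y+z)\simeq P(y)+P(z)+\tr(yz),\qquad \res P(y)\simeq y^2.
\end{equation}
For $b\in\pi_0X$ we can write uniquely $P(b)=\varphi(b)+\tr(\lambda(b))$ with $\varphi(b),\lambda(b)\in\pi_0X$. By \eqref{eq:P}, $\varphi$ is a ring endomorphism and $b^2=\varphi(b)+2\lambda(b)$. If $X$ is the completion of a Moore lift of a torsion-free $\lambda$-ring, then $\varphi=\psi^2$ by \eqref{eq:power}. We always identify fundamental groups of an infinite loop space at different base points by translation.

\begin{lemma}\label{lem:derivative}
Let $A$ be the trivial group or $\Sigma_2$, and put $V=A\times\Sigma_2$. Let $P_y\colon\pi_1X^{BA}\to\pi_1X^{BV}$ be the map induced by the power map of $X^{BA}$ at a base point $y$. Then
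\[\kappa_V(P_y\gamma)=\kappa_A(y\gamma)\quad\text{in } V\otimes\bar k.\]
\end{lemma}
\begin{proof}
The sum formula gives $P_y\gamma=P_0\gamma+\tr_A^V(y\gamma)$, so we must show that $\kappa_V(P_0\gamma)$ has square coefficients. Since $P_0$ is additive, we may assume $\gamma=b\gamma_0$ with $b\in\pi_0X$ and $\gamma_0\in\pi_1^A(\Sph)$. Then
\[P_0(b\gamma_0)=P(b)\cdot P_0\gamma_0=\varphi(b)\cdot P_0\gamma_0+\tr_A^V\big(\lambda(b)\cdot\res P_0\gamma_0\big).\]
The last term vanishes, because the squaring map is zero on $\pi_1$ at the base point $0$. By naturality, $P_0\gamma_0$ comes from $\pi_1^V(\Sph)$. Finally, $\varphi(b)=b^2$ in $k$.
\end{proof}

\begin{construction}
The projection $\Sph^{\Sigma_2}\to\Sigma^\infty B\Sigma_2\to\Sigma H\F_2$ and the equivalence \eqref{eq:segal} give a natural map of spectra
\[X^{B\Sigma_2}\longrightarrow\Sigma H\F_2\wedge X\simeq\Sigma Hk\longrightarrow\Sigma H\bar k.\]
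It classifies a principal $\bar k$-bundle $\mathcal L$ over $\Omega^\infty X^{B\Sigma_2}$. This bundle takes sums of points to sums of torsors, and its monodromy is $\kappa$. Its pullbacks along the inflation and the transfer $X\to X^{B\Sigma_2}$ are naturally trivialized.

By Lemma \ref{lem:derivative} for the trivial group $A$, the bundle $P^*\mathcal L$ over $\Omega^\infty X$ has trivial monodromy. Its fibres over the points of one component $b\in\pi_0X$ are therefore canonically identified. We denote this $\bar k$-torsor by $\Fr(b)$ and call its elements \emph{framings} of $b$. A homotopy class of morphisms $g$ in $\mathcal E$ induces maps of torsors $\Fr(b)\to\Fr(g(b))$.
\end{construction}

\begin{lemma}\label{lem:sum}
There are natural maps $\boxplus\colon\Fr(x)\times\Fr(y)\to\Fr(x+y)$ such that
\[f'\boxplus f=(f\boxplus f')+xy\qquad\text{for all } f\in\Fr(x),\ f'\in\Fr(y).\]
\end{lemma}
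\begin{proof}
We expand $(x+y)^{2}$ by decomposing the square of a two-element set into its diagonal and one free $\Sigma_2$-orbit. The free orbit is the set of orderings of the two elements, and it defines a point $\omega\in B\Sigma_2$. This gives a homotopy
\[P(x+y)\simeq P(x)+P(y)+\operatorname{Tr}(\omega\wedge xy)\]
that is natural in the unordered pair of summands. Here $\operatorname{Tr}\colon\Sigma^\infty_+B\Sigma_2\wedge X\to X^{B\Sigma_2}$ is the inclusion of the tom Dieck summand of the trivial subgroup.

An ordering is a path from $\omega$ to the base point. It identifies the last term with $\tr(xy)$, trivializes $\mathcal L$ over it, and so defines $\boxplus$. The two orderings differ by the generator of $\pi_1B\Sigma_2$. The resulting loop has $\kappa=xy$.
\end{proof}

The next lemma is where the coherence of the multiplication in four variables enters.

\begin{lemma}\label{lem:units}
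Every unit $t\in\pi_0X$ with $\varphi(t)=t^2$ has a preferred framing $f_t$. Every morphism $g$ in $\mathcal E$ sends $f_t$ to $f_{g(t)}$.
\end{lemma}
\begin{proof}
Since $\pi_0X$ is torsion-free, we have $\lambda(t)=0$. So we can choose a point representing $t$ and a path $h$ from $P(t)$ to the inflation of $t^2$. The trivialization of $\mathcal L$ over $t^2$ pulls back along $h$ to a framing $f(h)$. If we alter $h$ by a loop $\gamma\in\pi_1X^{B\Sigma_2}$, then
\[f(h+\gamma)=f(h)+\kappa(\gamma).\]

Let $V=\Sigma_2\times\Sigma_2$, where the first factor belongs to the inner power map in $PP(t)\in\Omega^\infty X^{BV}$. Consider the path
\[\ell(h)\colon\quad PP(t)\xrightarrow{\ P(h)\ }P(t^2)\simeq P(t)^2\xrightarrow{\ h^2\ }t^4,\]
whose last part is inflated from the second factor. Let $\tau$ be the automorphism of $V$ that exchanges the factors. The point $PP(t)$ is the product of copies of $t$ indexed by the $V$-set $V$, so there is a natural homotopy $PP(t)\simeq\tau^*PP(t)$. Together with $\ell(h)$ and $\tau^*\ell(h)$, it forms a loop. Let $\theta(h)\in\bar k$ be the first coordinate of the value of $\kappa_V$ on this loop.

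Now alter $h$ by $\gamma$. The segment $h^2$ changes by $2t^2\gamma=0$. By Lemma \ref{lem:derivative}, the segment $P(h)$ changes by a loop with $\kappa_V=(t^2\kappa(\gamma),0)$ in $V\otimes\bar k$. Hence $\tau^*\ell(h)$ changes by a loop with $\kappa_V=(0,t^2\kappa(\gamma))$, and we get
\[\theta(h+\gamma)=\theta(h)+t^2\kappa(\gamma).\]
Both $f$ and $\theta$ are locally constant on the space of choices, and any two choices lie in the same component after adding a loop. Thus $f_t=f(h)+t^{-2}\theta(h)$ is independent of all choices. The construction is natural in $X$.
\end{proof}

\subsection{The obstruction}\label{sec:obstruction}

\begin{thm}\label{thm:obstruction}
Let $L$ be a lattice, written multiplicatively, with basis $x_1,\dots,x_r$. Let $W\leq GL(L)$ be a finite group containing the element $s$ that exchanges $x_1$ and $x_2$ and fixes the other basis elements. Let $B$ be a $\lambda$-subring of $\Z[L]^W$ such that $\Z[L]^W$ is a localization of $B$. Then $B$ has no Moore lift.
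\end{thm}
\begin{proof}
Suppose that there is one, and let $X\in\mathcal E$ be the $2$-completion of its underlying $E_\infty$-ring. Then $\pi_0X=B^\wedge_2$ and $\varphi=\psi^2$. By Lemma \ref{lem:psi3}, $X$ has an endomorphism $\psi$ that induces $\psi^3$.

We first pass to \'etale extensions. Consider the prime ideals
\[\mathfrak p=(2,\ x_1-x_2),\qquad \mathfrak q=(2,\ x_1^2+x_1x_2+x_2^2),\qquad (2)\]
of $\Z[L]$, and put $\alpha=x_1/x_2$. An element $w\in W$ lies in the inertia group of $\mathfrak p$ if and only if it acts trivially on $L/\langle\alpha\rangle$. Such a $w$ sends $\alpha$ to $\alpha^{\pm1}$, so $w$ or $ws$ is unipotent of finite order, and hence trivial. Thus the inertia group of $\mathfrak p$ is $\langle s\rangle$. An element of the inertia group of $\mathfrak q$ acts trivially on $L/\langle\alpha^3\rangle$, which excludes $s$. So this group is trivial, and so is the inertia group of $(2)$.

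The invariants of the inertia group of a prime are \'etale over the full invariants at that prime \cite[Expos\'e V, 2.2]{SGA}. Therefore the local rings
\[B_1=\big(\Z[L]^s\big)_{\mathfrak p\cap\Z[L]^s},\qquad B_2=\Z[L]_{\mathfrak q},\qquad B_3=\Z[L]_{(2)}\]
are filtered colimits of \'etale $B$-algebras. By \'etale rigidity \cite[Section 7.5]{Lu} and $2$-completion, we obtain $X$-algebras $X_i\in\mathcal E$ with $\pi_0X_i=(B_i)^\wedge_2$. For a $2$-complete $X$-algebra $X'$, homotopy classes of $X$-algebra maps $X_i\to X'$ correspond bijectively to $B$-algebra maps $B_i\to\pi_0X'$.

We have $(\psi^3)^{-1}(\mathfrak q)=\mathfrak p$ and $(\psi^3)^{-1}(2)=(2)$. So $\psi^3$ extends to maps $B_1\to B_2$ and $B_3\to B_3$. We obtain an automorphism $s$ of $X_3$ under $X_1$, and a homotopy commutative square
\[\begin{tikzcd}
X_1\arrow[r,"\psi"]\arrow[d] & X_2\arrow[d]\\
X_3\arrow[r,"\psi",swap] & X_3 .
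\end{tikzcd}\]
On $B_i$, the maps $\varphi$ and $\psi^2$ agree on $B$ and agree modulo $2$. They are equal, since $B_i$ is formally unramified over $B$. Hence Lemma \ref{lem:units} applies to all elements of $L$, in both $X_2$ and $X_3$.

Next we define the invariant. Let $K=B_3/2=\F_2(x_1,\dots,x_r)$, and let $K^2$ be its subfield of squares. Choose any framing $f$ of $x_1+x_2$ in $X_1$. Comparing framings in $X_3$, we obtain
\[u=f-(f_{x_1}\boxplus f_{x_2})\ \in\ K/K^2.\]
The automorphism $s$ fixes $f$ and exchanges $f_{x_1}$ with $f_{x_2}$. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:swap}
s(u)=u+x_1x_2.
\end{equation}
On the other hand, $\psi^3(u)=\psi(f)-(f_{x_1^3}\boxplus f_{x_2^3})$ is the difference of two framings that are defined in $X_2$. Write $O_{\mathfrak p}$ and $O_{\mathfrak q}$ for the discrete valuation rings of $K$ at $\mathfrak p$ and $\mathfrak q$. Since $B_2/2=O_{\mathfrak q}$, we get
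\begin{equation}\label{eq:regular}
\psi^3(u)\in(O_{\mathfrak q}+K^2)/K^2.
\end{equation}

It remains to see that \eqref{eq:swap} and \eqref{eq:regular} are incompatible. The square-free monomials $x^I$, for $I\subset\{1,\dots,r\}$, form a basis of $K$ over $K^2$ and a basis of $O_{\mathfrak q}$ over its subring of squares. Write $u=\sum_{I\neq\emptyset}a_I^2x^I$ and put $a=a_{\{1,2\}}$. Comparing coefficients of $x_1x_2$ in \eqref{eq:swap} gives
\[a+s(a)=1.\]
We have $\psi^3(u)=\sum_I(\psi^3(a_I)x^I)^2x^I$, so \eqref{eq:regular} gives $\psi^3(a)\in O_{\mathfrak q}$. As $(\psi^3)^{-1}(\mathfrak q)=\mathfrak p$, it follows that $a\in O_{\mathfrak p}$. But $s$ acts trivially on the residue field of $O_{\mathfrak p}$, so $a+s(a)$ lies in the maximal ideal. This is a contradiction.
\end{proof}

\begin{corollary}
For $2\leq n<\infty$, the $\lambda$-ring $\Z[x_1,\dots,x_n]^{\Sigma_n}$ has no Moore lift.\qed
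\end{corollary}

\begin{remark}
The proof excludes a $2$-complete $E_\infty$-structure with Frobenius $\psi^2$ together with an $E_\infty$-lift of $\psi^3$. It makes no assertion about $E_\infty$-structures alone.
\end{remark}

\subsection{The classification}\label{sec:classification}

The $\lambda$-rings $R(SU(2))$ and $R(SO(3))$ are both isomorphic to the Chebyshev line $\Z[t+t^{-1}]\subset\Z[t^{\pm1}]$. Theorem \ref{thm:obstruction} does not apply to it, and there is an explicit lift.

\begin{prop}\label{prop:cheb}
Let $C_2$ act on $\Sph[t^{\pm1}]$ by inverting $t$, and trivially on $\Sph$. The pullback of ultra-commutative ring spectra
\[R=\Sph[t^{\pm1}]^{hC_2}\times_{\Sph^{hC_2}}\Sph,\]
formed along the augmentation $t\mapsto1$ and the unit, is a Moore lift of $\Z[t+t^{-1}]$.
\end{prop}
\begin{proof}
Let $I$ be the fibre of the augmentation, as a global spectrum with $C_2$-action. The projection $R\to\Sph$ is split by the unit and has fibre $I^{hC_2}$. The object $I$ is equivalent to the cofibre $\bigvee_{n\neq0}\Sph$ of the unit of $\Sph[t^{\pm1}]$, where $C_2$ exchanges the summands $n$ and $-n$. It is therefore coinduced from $\bigvee_{n>0}\Sph$, and $I^{hC_2}\simeq\bigvee_{n>0}\Sph$. So $R$ is a wedge of global spheres. The morphism $R\to\Sph[t^{\pm1}]$ sends a basis of $\pi_0^eR$ to the elements $1$ and $t^n+t^{-n}-2$ for $n>0$. Now apply Lemma \ref{lem:lifts}.
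\end{proof}

\begin{thm}\label{thm:rep}
Let $G$ be a compact connected Lie group. The $G_\infty$-ring spectrum $\Sph R(G)$ comes from an ultra-commutative ring spectrum if and only if $G$ is isomorphic to a product of a torus with copies of $SU(2)$ and $SO(3)$.
\end{thm}
\begin{proof}
By Remark \ref{rem:Ginfty}, we have to decide when $R(G)$ has a Moore lift. If $G$ is such a product, then a smash product of a spherical group ring with copies of the ring in Proposition \ref{prop:cheb} is one, by Lemma \ref{lem:lifts}.

Conversely, suppose that $R(G)$ has a Moore lift. We now write the character lattice $L$ additively, and claim that every root $\alpha$ satisfies
\begin{equation}\label{eq:even}
\alpha\in2L\quad\text{or}\quad\alpha^\vee\in2L^\vee.
\end{equation}
Suppose that neither holds, and let $s$ be the reflection in $\alpha$. There is an $x_1\in L$ with $\langle x_1,\alpha^\vee\rangle=1$, and then $L=\Z x_1\oplus L^s$. The vector $x_1+s(x_1)=2x_1-\alpha$ is non-zero in $L^s/2L^s$. After changing $x_1$ by an element of $L^s$, we may assume that this vector is primitive. Extend it by $x_3,\dots,x_r$ to a basis of $L^s$. Then $x_1,s(x_1),x_3,\dots,x_r$ is a basis of $L$ as in Theorem \ref{thm:obstruction}, a contradiction.

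Suppose next that two simple roots $\alpha$ and $\beta$ are adjacent, labelled so that $\langle\beta,\alpha^\vee\rangle=-1$. Then $\alpha^\vee\notin2L^\vee$ and $\beta\notin2L$. By \eqref{eq:even}, we have $\alpha\in2L$ and $\beta^\vee\in2L^\vee$. So $\langle\alpha,\beta^\vee\rangle$ is divisible by $4$, which is impossible for adjacent simple roots. Hence all simple roots are orthogonal.

Finally, let $\alpha$ be a simple root. By \eqref{eq:even}, either $L=\Z\frac\alpha2\oplus\ker\alpha^\vee$ or $L=\Z\alpha\oplus\ker\alpha^\vee$. The other simple roots lie in $\ker\alpha^\vee$, and their coroots vanish on $\alpha$. So the root datum of $SU(2)$, respectively $SO(3)$, splits off that of $G$. The theorem follows by induction on the number of simple roots.
\end{proof}

\section{Moore spectra for free \texorpdfstring{$\lambda$}{lambda}-rings}

In this section we construct lifts as limits of spherical monoid rings. Such limits are automatically ultra-commutative, and the task is to make them Moore spectra. This is a non-equivariant problem about functors from commutative monoids to spaces.

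\subsection{Functors on graded monoids}

Let $\mathcal M$ be the category of finite graded commutative monoids with zero. An object is a finite pointed set $N=\bigvee_{w\geq0}N_w$ with $N_0=\{0,1\}$, with a commutative monoid structure such that the base point $0$ is absorbing and $N_vN_w\subset N_{v+w}$. We call $w$ the \emph{weight}. The coproduct in $\mathcal M$ is the smash product, and $\F_1=\{0,1\}$ is a zero object.

Let $\mathcal P$ be the $\infty$-category of functors from $\mathcal M$ to spaces, and let $\Spec N\in\mathcal P$ be the functor corepresented by $N$. A functor on $\mathcal M$ with values in spaces or spectra is \emph{reduced} if its value at $\F_1$ is contractible.

\begin{construction}
Let $U$ be the colimit preserving functor from $\mathcal P$ to $\mathbb N$-graded spectra for which $U(\Spec N)_w$ is the Spanier--Whitehead dual of $\Sigma^\infty N_w$. It is symmetric monoidal for the cartesian product on $\mathcal P$, since it is so on corepresentable functors. We have $U(Z)_0=\Sigma^\infty_+Z(\F_1)$.

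The functor $U$ factors as $\Ust\circ\Sigma^\infty_+$, where $\Ust$ is a colimit preserving functor defined on functors from $\mathcal M$ to spectra. It sends objectwise connective functors to connective graded spectra. Its right adjoint $\rho$ is given by the finite sum
\[(\rho V)(N)=\bigvee_w V_w\wedge N_w,\]
so $\rho$ preserves colimits and connectivity. By adjunction,
\begin{equation}\label{eq:adj}
\Map(Z,\Omega^\infty\rho V)\simeq\Map(UZ,V).
\end{equation}
We call a map inverted by $U$ or $\Ust$ a \emph{$U$-equivalence}.
\end{construction}

\begin{construction}
A \emph{graded ultra-commutative ring} is a commutative monoid in $\mathbb N$-graded orthogonal spectra. Its \emph{total ring} is the wedge over all weights. The total ring functor preserves colimits and free objects, and it preserves and detects weightwise global equivalences. Hence the model structure of \cite[Theorem 5.4.3]{Sch} transfers to graded rings, with weak equivalences and fibrations defined weightwise. In the underlying $\infty$-category, limits and sequential colimits are formed weightwise.

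Each $\Sigma^\infty N$ is a graded ultra-commutative ring. For $Z\in\mathcal P$ we define
\[\OO(Z)=\lim_{\Spec N\to Z}\Sigma^\infty N.\]
The global spectrum $\OO(Z)_w$ is the cotensor of the global sphere with the spectrum $U(Z)_w$, since both take colimits to limits and they agree on $\Spec N$. In particular, $\OO$ inverts $U$-equivalences. We write $B(Z)_w=\pi_0^e\OO(Z)_w=[U(Z)_w,S^0]$.

We call $Z$ \emph{flat} if each $U(Z)_w$ is a finite wedge of copies of $S^0$. In this case, the total ring of $\OO(Z)$ is a wedge of global spheres. If $Z$ and $Z'$ are flat, then so is $Z\times Z'$, and $\OO(Z)\wedge\OO(Z')\simeq\OO(Z\times Z')$ because $U$ is monoidal.
\end{construction}

For $d\geq1$, let $Y_d$ be the functor $N\mapsto N_d$ with values in pointed sets. It is the colimit over $n$ of the functors corepresented by the monoids $\{1,x,\dots,x^{n},0\}$, with $x$ of weight $d$. So $Y_d$ is flat, and $\OO(Y_d)=\Sph[x]$. If $V$ is a copy of $S^0$ in weight $d$, then $\rho V=\Sigma^\infty Y_d$. Thus $B(Z)_d=[Z,QY_d]$, where $Q=\Omega^\infty\Sigma^\infty$. We abbreviate $Y=Y_1$, the affine line.

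\begin{lemma}\label{lem:comparison}
\begin{enumerate}[\itshape i)]
\item A map of reduced monoids $G\to G'$ in $\mathcal P$ is a $U$-equivalence if and only if the map $BG\to BG'$ of classifying objects is.
\item Let $A\to A'$ be a $U$-equivalence between reduced, objectwise connective functors to spectra. Then $\Omega^\infty A\to\Omega^\infty A'$ is a $U$-equivalence.
\item In the situation of \emph{ii)}, let $Z\to Z'$ be a $U$-equivalence that lies over $\Omega^\infty\Sigma A\to\Omega^\infty\Sigma A'$. Then the induced map $E\to E'$ between the fibres of $Z\to\Omega^\infty\Sigma A$ and $Z'\to\Omega^\infty\Sigma A'$ is a $U$-equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
The graded spectrum $U(BG)$ is the bar construction of the augmented algebra $UG$. Its filtration quotients are $\Sigma^j\mathfrak a^{\otimes j}$, where the augmentation ideal $\mathfrak a$ lies in positive weights. Suppose that $UG\to UG'$ is an equivalence in weights below $w$, with cofibre $C$ in weight $w$. The terms with $j\geq2$ in weight $w$ only involve lower weights. So $U(BG)\to U(BG')$ is an equivalence in weights below $w$, and has cofibre $\Sigma C$ in weight $w$. This proves \emph{i)}.

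For \emph{ii)}, take $w$ and $C$ as above for $G=\Omega^\infty A$ and $G'=\Omega^\infty A'$. By iteration, the cofibre in weight $w$ for the $n$-fold deloopings is $\Sigma^nC$, compatibly with the suspension maps. Since $A\simeq\colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\Sigma^nA$, the spectrum $C$ is the cofibre of $\Ust(A)_w\to\Ust(A')_w$. So $C=0$, and we conclude by induction on $w$.

For \emph{iii)}, note that $Z$ and $Z'$ are the homotopy orbits of $E$ by $G$ and of $E'$ by $G'$. By \emph{ii)}, we have $UG\simeq UG'$. The cofibre $D$ of $UE\to UE'$ is therefore a $UG$-module with $S^0\otimes_{UG}D=0$. If $D$ were non-zero, its lowest non-zero weight would survive in this tensor product.
\end{proof}

\subsection{Quasisymmetric functions and the James construction}

A \emph{word} is a finite sequence $\alpha=(\alpha_1,\dots,\alpha_m)$ of positive integers. It has length $m$ and weight $|\alpha|=\sum\alpha_i$. The $\lambda$-ring $\QSym$ has as a basis the series
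\begin{equation}\label{eq:M}
M_\alpha=\sum_{i_1<\dots<i_m}x_{i_1}^{\alpha_1}\cdots x_{i_m}^{\alpha_m},
\end{equation}
and $\Lambda$ is the $\lambda$-subring generated by $M_{(1)}$. A non-empty word is \emph{Lyndon} if it is lexicographically smaller than all its proper cyclic rotations. Let $I_m$ be the set of words of length $m$ whose entries have greatest common divisor $1$. Let $\Lyn_m\subset I_m$ be the subset of Lyndon words, and put $\Lyn=\bigcup_m\Lyn_m$. Hazewinkel's theorem \cite[Theorem 2.1]{Ha} states that the elements $\lambda^n(M_\alpha)$, for $n\geq1$ and $\alpha\in\Lyn$, are polynomial generators of $\QSym$. In other words,
\begin{equation}\label{eq:haz}
\QSym=\Lambda\{M_\alpha:\alpha\in\Lyn\}.
\end{equation}
For a set $S$ of words, we write $\Sph[S]$ for the graded spectrum with one copy of $S^0$ in weight $|\alpha|$ for each $\alpha\in S$.

\begin{construction}
For a pointed space $K$, let $F(K)=\Omega\Sigma K$ be the free group on $K$. The map $y\mapsto1+y$ from $K$ to the units of the completed tensor algebra $\prod_{m\geq0}\Sigma^\infty K^{\wedge m}$ extends naturally to a group homomorphism on $F(K)$. Its components are the stable James--Hopf maps
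\[h_m\colon F(K)\to Q(K^{\wedge m}).\]
For a pointed set $K$, they induce the Magnus expansion of the free group on $\pi_0$.

Let $J\in\mathcal P$ be the James construction of $Y$, so that $J(N)$ is the free monoid on the pointed set $N_1$. The map $J\to F(Y)$ is an equivalence on classifying objects, hence a $U$-equivalence by Lemma \ref{lem:comparison}. A word $\alpha$ of length $m$ defines a monomial map
\[y^\alpha\colon Y^{\wedge m}\to Y_{|\alpha|},\qquad (y_1,\dots,y_m)\mapsto y_1^{\alpha_1}\cdots y_m^{\alpha_m}.\]
We define $M_\alpha\in B(J)_{|\alpha|}$ as the class of $Q(y^\alpha)\circ h_m$.
\end{construction}

\begin{prop}\label{prop:qsym}
The functor $J$ is flat, and the total ring $\Sph_{\QSym}$ of $\OO(J)$ is a Moore lift of $\QSym$. The classes $M_\alpha$ correspond to the series \eqref{eq:M}.
\end{prop}
\begin{proof}
The James filtration has quotients $Y^{\wedge m}$, and $\Ust(\Sigma^\infty Y^{\wedge m})=\Sph[\Z_{>0}^m]$. So $J$ is flat, and the rank of $B(J)_w$ is the number of words of weight $w$. Multiplication $Y^n\to J$ induces a morphism $\OO(J)\to\Sph[x_1,\dots,x_n]$. Expanding $(1+y_1)\cdots(1+y_n)$ shows that it sends $M_\alpha$ to the polynomial \eqref{eq:M} in $n$ variables. For $n\geq w$, the polynomials with $|\alpha|=w$ form a basis of a direct summand of $\Z[x_1,\dots,x_n]$. This summand has the same rank as $B(J)_w$, so the classes $M_\alpha$ form a basis of $B(J)$. The claim follows from Lemma \ref{lem:lifts}.
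\end{proof}

\subsection{Realizing homomorphisms out of \texorpdfstring{$\QSym$}{QSym}}

We now show that $\OO(J)$ retains the existence half of the universal property \eqref{eq:haz}. We use the following facts from Goodwillie calculus \cite[Sections 1--3]{Go}; see also \cite[Section 6.1]{Lu}. Let $F_m$ be the $m$-excisive approximation of $F=\Omega\Sigma$, so that $F_0=\ast$.
\begin{enumerate}[\itshape a)]
\item There are fibre sequences
\[F_m(K)\to F_{m-1}(K)\to\Omega^\infty\Sigma A_m(K),\qquad A_m(K)=(C_m\wedge K^{\wedge m})_{h\Sigma_m}.\]
Their construction is natural in the functor $F$, and maps between $m$-homogeneous functors correspond to maps between their coefficient $\Sigma_m$-spectra.
\item The spectrum $C_m$ is connective. Indeed, the $m$-th derivative of the identity is a wedge of copies of $S^{1-m}$ by \cite{Jo}, and $C_m$ is its $(m-1)$-fold suspension.
\item There is a constant $c$, depending on $m$, such that $F(K)\to F_m(K)$ is $((m+1)n-c)$-connected whenever $K$ is $n$-connected and $n\geq1$.
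\end{enumerate}

\begin{lemma}\label{lem:convergence}
The map $U(F(Y))\to U(F_m(Y))$ is an equivalence in weights $w\leq m$.
\end{lemma}
\begin{proof}
The functor $F$ preserves sifted colimits. So does $F_m$, by induction, because the bases of the fibre sequences in \emph{a)} are connected. Let $H$ be any functor from pointed spaces to spectra that preserves sifted colimits, and put
\[\Psi_H(K)=\Ust\big(H(K\wedge Y)\big)_w.\]
For $H(K)=\Sigma^\infty_+K^n$, this is the weight $w$ part of $U(K\wedge Y)^{\otimes n}$. It is a finite wedge of functors $\Sigma^\infty K^{\wedge j}$ with $j\leq w$, so it is $w$-excisive. A general $H$ is determined by its restriction to finite pointed sets, and is thus built from these examples by colimits and shifts. Hence $\Psi_H$ is always $w$-excisive.

Now let $H$ be the cofibre of $\Sigma^\infty F\to\Sigma^\infty F_m$. Since $\Ust$ preserves connectivity, \emph{c)} shows that $\Psi_H(K)$ is $((m+1)n-c)$-connected for $n$-connected $K$. So the $m$-excisive approximation of $\Psi_H$ vanishes \cite[Proposition 1.6]{Go}. As $w\leq m$, we get $\Psi_H=0$. Evaluating at $K=S^0$ proves the lemma.
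\end{proof}

Next we replace the layers of the tower by functors in the image of $\rho$. The projection $\Sph[\Z_{>0}^m]\to\Sph[I_m]$ is adjoint to a $\Sigma_m$-equivariant map
\[\Sigma^\infty Y^{\wedge m}\longrightarrow\rho\,\Sph[I_m]=\bigvee_{\alpha\in I_m}\Sigma^\infty Y_{|\alpha|}\]
with components $y^\alpha$. This map is a $U$-equivalence, because each word of length $m$ is uniquely of the form $j\alpha$ with $j\geq1$ and $\alpha\in I_m$. Smashing with $C_m$ and taking homotopy orbits gives a $U$-equivalence
\begin{equation}\label{eq:layer}
A_m(Y)\longrightarrow\rho V_m,\qquad V_m=(C_m\wedge\Sph[I_m])_{h\Sigma_m}.
\end{equation}
The graded spectrum $V_m$ is connective and lies in positive weights, and \eqref{eq:layer} is natural in the $\Sigma_m$-spectrum $C_m$. On $m$-th layers, $h_m$ induces a map $d_m\colon A_m(K)\to\Sigma^\infty K^{\wedge m}$, and hence a map $V_m\to\Sph[I_m]$. Let
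\[q_m\colon V_m\to\Sph[I_m]\to\Sph[\Lyn_m]\]
be the composite with the projection, and let $T_m$ be its fibre.

\begin{lemma}\label{lem:connective}
The graded spectrum $T_m$ is connective.
\end{lemma}
\begin{proof}
We have to show that $q_m$ is surjective on $\pi_0$. A bracketing of $m$ letters defines an iterated commutator $K^{\wedge m}\to F(K)$, naturally in $K$; here we model $F(K)$ by Milnor's free simplicial group. On $m$-th layers this gives a map $\Sigma^\infty K^{\wedge m}\to A_m(K)$. Its composite with $d_m$ is a natural endomorphism of $\Sigma^\infty K^{\wedge m}$, and so is given by an element of $\Z[\Sigma_m]$. We can read off this element by evaluating on a set of $m$ letters with a base point. The degree $m$ term in the Magnus expansion of an iterated commutator is the corresponding Lie polynomial.

Consequently, the image of $\pi_0V_m\to\Z[I_m]$ contains every bracketing of every word in $I_m$, expanded as a Lie polynomial. The standard bracketing of a Lyndon word $\alpha$ expands to $\alpha$ plus a combination of lexicographically larger rearrangements of $\alpha$ \cite[Theorem 5.1]{Re}. In each weight, the projections of these elements to $\Z[\Lyn_m]$ form a unitriangular matrix.
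\end{proof}

\begin{thm}\label{thm:lifting}
Let $Z\in\mathcal P$ be flat, and let $b_\alpha\in B(Z)_{|\alpha|}$ be arbitrary elements, indexed by $\alpha\in\Lyn$. Then there is a morphism $\OO(J)\to\OO(Z)$ of graded ultra-commutative rings that sends $M_\alpha$ to $b_\alpha$ for all $\alpha\in\Lyn$.
\end{thm}
\begin{proof}
Write $G_m=F_m(Y)$. We inductively construct a tower $G'_m$, a map of towers $G_m\to G'_m$ consisting of $U$-equivalences, and compatible maps $g_m\colon Z\to G'_m$. We start with $G'_0=\ast$.

The target of $h_m$ is $m$-homogeneous. By naturality in \emph{a)}, we therefore have a commutative square
\[\begin{tikzcd}
G_{m-1}\arrow[r]\arrow[d] & \Omega^\infty\Sigma A_m(Y)\arrow[d,"d_m"]\\
\ast\arrow[r] & \Omega^\infty\Sigma\,\Sigma^\infty Y^{\wedge m}
\end{tikzcd}\]
whose induced map on horizontal fibres extends $h_m$ from $F(Y)$ to $G_m$. Combining the square with \eqref{eq:layer} and the projection to $\Sph[\Lyn_m]$, we obtain a factorization
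\[G_{m-1}\xrightarrow{\ k_m\ }\Omega^\infty\rho\Sigma T_m\longrightarrow\Omega^\infty\rho\Sigma V_m.\]
By \eqref{eq:adj}, the map $k_m$ extends along the $U$-equivalence $G_{m-1}\to G'_{m-1}$. We define $G'_m$ as the fibre of the resulting map $G'_{m-1}\to\Omega^\infty\rho\Sigma V_m$. The induced map $G_m\to G'_m$ is a $U$-equivalence by Lemma \ref{lem:comparison} \emph{iii)}.

The fibre of $\Sigma T_m\to\Sigma V_m$ is $\Sph[\Lyn_m]$, so there is a pullback square
\[\begin{tikzcd}
G'_m\arrow[r,"\mu_m"]\arrow[d] & \Omega^\infty\rho\,\Sph[\Lyn_m]\arrow[d]\\
G'_{m-1}\arrow[r,"k_m",swap] & \Omega^\infty\rho\Sigma T_m .
\end{tikzcd}\]
By construction, the restriction of $\mu_m$ to $J$ has components $M_\alpha$ for $\alpha\in\Lyn_m$. The elements $b_\alpha$ for $\alpha\in\Lyn_m$ define a map from $Z$ to the upper right corner, and $g_{m-1}$ is a map from $Z$ to the lower left corner. Since $Z$ is flat and $T_m$ is connective,
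\[[Z,\Omega^\infty\rho\Sigma T_m]=\prod_w[U(Z)_w,\Sigma(T_m)_w]=0.\]
So the two maps agree in the lower right corner. We obtain a lift $g_m$ of $g_{m-1}$ such that $\mu_mg_m$ has components $b_\alpha$. This completes the induction.

By Lemma \ref{lem:convergence}, the morphism $\OO(G'_m)\to\OO(J)$ is an equivalence in weights at most $m$. Hence
\[\OO(J)\xleftarrow{\ \simeq\ }\colim_m\OO(G'_m)\xrightarrow{\ \OO(g_m)\ }\OO(Z)\]
is the required morphism.
\end{proof}

\subsection{Free \texorpdfstring{$\lambda$}{lambda}-rings and presentations}

\begin{thm}\label{thm:free}
The $\lambda$-ring $\Lambda$ has a Moore lift $\Sph_\Lambda$, which is a retract of $\Sph_{\QSym}$. For every set $I$, the coproduct $\Sph_{\Lambda\{I\}}=\bigwedge_I\Sph_\Lambda$ is a Moore lift of $\Lambda\{I\}$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:lifting}, there is an endomorphism $\varepsilon$ of $\OO(J)$ that fixes $M_{(1)}$ and annihilates $M_\alpha$ for all other $\alpha\in\Lyn$. On $\QSym$ it induces a $\lambda$-homomorphism, by Lemma \ref{lem:lifts}. By \eqref{eq:haz}, this homomorphism is idempotent with image $\Lambda$.

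Each $\OO(J)_w$ is a finite wedge of global spheres, and the endomorphism ring of $\Sph$ in the global homotopy category is $\Z$. So $\OO(J)_w$ splits as a wedge on which $\varepsilon$ is homotopic to $\mathrm{id}\vee0$. Form the limit and the colimit of the iterates of $\varepsilon$ in graded ultra-commutative rings. Both are computed weightwise, so the composite
\[\lim_\varepsilon\OO(J)\longrightarrow\OO(J)\longrightarrow\colim_\varepsilon\OO(J)\]
is an equivalence. Let $\Sph_\Lambda$ be the total ring of the limit. It is a wedge of global spheres and a retract of $\Sph_{\QSym}$, and $\pi_0^e\Sph_\Lambda=\Lambda$.

The coproduct $\bigwedge_I\Sph_\Lambda$ is again a wedge of global spheres, with ring of components $\bigotimes_I\Lambda=\Lambda\{I\}$. Its morphisms to $\bigwedge_I\Sph[x_1,\dots,x_n]$, for varying $n$, induce jointly injective $\lambda$-homomorphisms. So it is a lift by Lemma \ref{lem:lifts}.
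\end{proof}

\begin{lemma}\label{lem:elements}
For every $r\in\Lambda\{I\}$, there is a morphism $\Sph_\Lambda\to\Sph_{\Lambda\{I\}}$ of ultra-commutative ring spectra that sends the generator to $r$.
\end{lemma}
\begin{proof}
The element $r$ involves only finitely many generators, say $n$. Using the retraction of Theorem \ref{thm:free}, it suffices to construct a morphism $\Sph_{\QSym}\to\Sph_{\QSym}^{\wedge n}$ that sends $M_{(1)}$ to $r$. Write $r=r_0+\dots+r_d$ with $r_i$ of weight $i$ and $d\geq1$. Put $Z=J^n\times Y$, so that $B(Z)=\QSym^{\otimes n}[t]$, and let $r'=\sum_ir_it^{d-i}\in B(Z)_d$.

Passing from $N$ to the monoid with $N_{jd}$ in weight $j$ extends to a colimit preserving functor $v\colon\mathcal P\to\mathcal P$. We have $U(vZ)_j=U(Z)_{jd}$, and $\OO(vZ)$ is the subring of $\OO(Z)$ formed by the weights divisible by $d$. So $vZ$ is flat, and $r'$ has weight $1$ in $B(vZ)$. Theorem \ref{thm:lifting} gives a morphism $\OO(J)\to\OO(vZ)$ that sends $M_{(1)}$ to $r'$. On total rings, we compose it with the inclusion into $\Sph_{\QSym}^{\wedge n}\wedge\Sph[t]$ and with the morphism $t\mapsto1$.
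\end{proof}

\begin{thm}\label{thm:all}
Every $\lambda$-ring $B$ has a lift. More precisely, suppose that $B=\Z\otimes_{\Lambda\{I'\}}\Lambda\{I\}$ for a $\lambda$-homomorphism $\Lambda\{I'\}\to\Lambda\{I\}$, where $\Lambda\{I'\}\to\Z$ annihilates the generators. Then $B$ has a lift $R$ with
\[H_*(R;\Z)\cong\Tor_*^{\Lambda\{I'\}}(\Z,\Lambda\{I\}).\]
In particular, $B$ has a Moore lift if the higher $\Tor$ groups vanish.
\end{thm}
\begin{proof}
Every $\lambda$-ring has such a presentation. By Lemmas \ref{lem:elements} and \ref{lem:lifts}, the given homomorphism is induced by a morphism $\Sph_{\Lambda\{I'\}}\to\Sph_{\Lambda\{I\}}$. The projection of $\OO(J)$ to weight $0$ gives a morphism $\Sph_{\Lambda\{I'\}}\to\Sph$ that annihilates the generators. Let $R$ be the pushout of these two morphisms.

As a global spectrum, $R$ is the realization of a two-sided bar construction whose terms are wedges of global spheres. So $R$ is connective and left induced, and its homology is that of the algebraic bar complex. In particular, $\pi_0^eR=B$. The morphism $\Sph_{\Lambda\{I\}}\to R$ induces the surjective $\lambda$-homomorphism $\Lambda\{I\}\to B$. Hence formula \eqref{eq:power} holds in $R$.
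\end{proof}

\end{document}
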